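\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rema}[theo]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfm}{\mathbf m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crit}{Crit}

\title[Fractional parts of polynomials]{Square-root equidistribution for fractional parts of polynomials over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over $\F_q[t]$ with $q$ large, the scale at which the values of a polynomial equidistribute modulo one when the leading coefficient is typical and all other coefficients are arbitrary. Equidistribution holds down to scale $N^{-1+\epsilon}$, where $N$ is the number of values and $\epsilon=O(1/\log q)$. At every scale, the error is the square root of the main term up to a factor $N^{\epsilon}$. The same is true for several polynomials simultaneously and for prime arguments. The proof combines (i) a dimension estimate for critical loci which depend only on the leading coefficients, (ii) a Lefschetz theorem for singular complete intersections, and (iii) a second presentation of the prime counting function, which bounds the number of Frobenius eigenvalues that contribute.
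\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in Diophantine approximation is to decide how finely the values $f(1),\dots,f(N)$ of a real polynomial are distributed modulo one. These $N$ points cannot meet every interval of length much less than $N^{-1}$. The usual method, which estimates Weyl sums one at a time, stops at length $N^{-1/2}$ even if every sum has square-root cancellation.

Some hypothesis on the coefficients is necessary. Following Flaminio and Forni \cite{FF}, Wooley \cite{Woo} studied the situation in which some coefficients avoid a null set and the others are arbitrary. The case of a single typical coefficient leads to the following question.

\begin{prob}[cf.\ \cite{Woo,CS}]\label{prob}
Fix $k\geq2$ and $\theta<1$. Is it true, for almost every $\alpha\in\mathbb R$, that
\[
\#\{x\leq N \mid f(x)\in I \bmod 1\}\sim |I|\,N
\]
uniformly over all polynomials $f$ with leading term $\alpha X^k$ and all intervals $I\subset\mathbb R/\mathbb Z$ of length at least $N^{-\theta}$? Does the analogous statement hold for prime $x$?
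\end{prob}

The uniformity is the difficulty: the lower order coefficients and the interval may be chosen after $\alpha$ and $N$, so one cannot average over them.

This paper concerns the analogue of Problem~\ref{prob} in $\F_q[t]$. For every $\theta<1$ we answer both questions affirmatively once $q$ is large in terms of $k$ and $\theta$. The field is fixed as $N$ grows. Its characteristic may be any prime not dividing $k$, and this condition is necessary.

\subsection{Main results}

Let $q$ be a power of the prime $p$, let $K_\infty=\F_q((t^{-1}))$, and put $|\beta|=q^{\deg\beta}$. For $\beta=\sum b_lt^l$ we write
\[
\Res\beta=b_{-1},\qquad \|\beta\|=\Big|\sum_{l<0}b_lt^l\Big|.
\]
The analogue of $\mathbb R/\mathbb Z$ is $\T=t^{-1}\F_q[[t^{-1}]]$ with its Haar probability measure. The condition $\|\beta\|<q^{-m}$ defines a subset of $\T$ of measure $q^{-m}$.

Throughout, we fix positive integers $k_1,\dots,k_s$ \emph{prime to $p$} and set
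\[
k=\max\{2,k_1,\dots,k_s\},\qquad C=(k+2)^{17}.
\]
For $\alpha=(\alpha_1,\dots,\alpha_s)\in\T^s$, let $\mathcal P(\alpha)$ be the set of tuples $\bff=(f_1,\dots,f_s)$ in $K_\infty[X]$ such that $f_i-\alpha_iX^{k_i}$ has degree less than $k_i$. Given $\bff$ and a tuple $\bfm=(m_1,\dots,m_s)$ of non-negative integers, we put $M=\sum m_i$ and consider the inequalities
\begin{equation}\label{eq:ineq}
\|f_i(x)\|<q^{-m_i}\qquad(1\leq i\leq s).
\end{equation}
The constant terms are arbitrary, so this describes a box with any centre. Let $N(\bff,\bfm,n)$ be the number of solutions $x\in\F_q[t]$ with $\deg x<n$. Let $\Pi(\bff,\bfm,n)$ be the number of monic irreducible solutions of degree $n$.

\begin{theo}\label{theo:main}
For almost every $\alpha\in\T^s$ there is an $n_0$ with the following property. For all $n\geq n_0$, all $\bff\in\mathcal P(\alpha)$, and all $\bfm$ with $M\leq n$,
\[
\big|N(\bff,\bfm,n)-q^{n-M}\big|\leq C^nq^{(n-M)/2},
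\qquad
\Big|\Pi(\bff,\bfm,n)-\frac{q^{n-M}}{n}\Big|\leq C^nq^{(n-M)/2}.
\]
\end{theo}

The constant $C$ does not depend on $q$. Thus $C^n$ is an arbitrarily small power of $q^n$ when $q$ is large, and we obtain the answer to the analogue of Problem~\ref{prob}.

\begin{coro}\label{coro:scale}
Let $0<\epsilon<1$ and $q>C^{2/\epsilon}$. For almost every $\alpha\in\T^s$ we have
\[
N(\bff,\bfm,n)\sim q^{n-M},\qquad \Pi(\bff,\bfm,n)\sim q^{n-M}/n
\]
as $n\to\infty$, uniformly for $\bff\in\mathcal P(\alpha)$ and $M\leq(1-\epsilon)n$. In particular, for all large $n$ and all $\bff\in\mathcal P(\alpha)$ there is a monic irreducible $\varpi$ of degree $n$ with
\[
\max_i\|f_i(\varpi)\|\leq|\varpi|^{-(1-\epsilon)/s}.
\]
\end{coro}

\begin{rema}
Both exponents are optimal. If $M>n$, the pigeonhole principle gives constant terms for which \eqref{eq:ineq} has no solution with $\deg x<n$.

For the error term, suppose that all $k_i\geq2$, and choose the linear and constant coefficients of the $f_i$ independently at random from $\T$. The fractional parts of the vectors $\bff(x)$ are then uniform and pairwise independent. Hence $N(\bff,\bfm,n)$ has variance $q^{n-M}(1-q^{-M})$.
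\end{rema}

\begin{rema}
The condition on the characteristic cannot be removed, for a reason going back to Carlitz \cite{Car}. Let $\Tr$ be the trace from $\F_q$ to $\F_p$. For any $\alpha$, the map $y\mapsto\Tr\Res(\alpha y^p)$ is $\F_p$-linear on $\F_q[t]$, so it equals $y\mapsto\Tr\Res(\beta y)$ for some $\beta\in\T$. If $c\in\F_q$ has $\Tr c\neq0$, then $f=\alpha X^{pj}-\beta X^j+ct^{-1}$ never satisfies $\|f(x)\|<q^{-1}$.
\end{rema}

The case $M=1$ gives a bound for Weyl sums. Put $\psi(\beta)=\exp(2\pi i\Tr(\Res\beta)/p)$.

\begin{coro}\label{coro:weyl}
Let $s=1$. For almost every $\alpha\in\T$, all large $n$, and all $f\in\mathcal P(\alpha)$, the sums
\[
\sum_{\deg x<n}\psi(f(x))\qquad\text{and}\qquad
\sum_{\substack{\varpi\text{ monic irreducible}\\ \deg\varpi=n}}\psi(f(\varpi))
\]
have absolute value at most $C^nq^{(n+1)/2}$.
\end{coro}

Allowing a larger error makes the exceptional set smaller.

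\begin{theo}\label{theo:dim}
Let $0\leq\eta\leq1$. The conclusion of Theorem~\ref{theo:main}, with both error terms multiplied by $q^{\eta n}$, holds for all $\alpha$ outside a set whose $\big(s-\frac{\eta}{k+1}\big)$-dimensional Hausdorff measure is zero.
\end{theo}

\subsection{An outline of the proof}

The inequalities \eqref{eq:ineq} are $M$ equations of bounded degree in the $n$ coefficients of $x$. We count their solutions using the trace formula. This requires bounds for both the size and the number of the Frobenius eigenvalues.

\subsubsection{Critical loci}
The size of the eigenvalues is governed by the dimension of the singular locus of the projective variety of solutions. Up to an error of one, this dimension can be bounded on the hyperplane at infinity, where only the leading coefficients are visible. This is the source of the uniformity in $\bff$. We estimate the dimension by a direct computation, since Bertini's theorem on generic smoothness is not available in characteristic $p$. The leading coefficients for which the dimension is at least $e$ have measure at most $(k+2)^{3n}q^{-e}$.

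\subsubsection{Two presentations of the prime count}
To count primes, we pull the equations back to $(\PP^1)^n$, the space of ordered roots of $x$. This bounds the size of the eigenvalues, but the resulting variety is a cover of degree $n!$, and the standard bounds for its Betti numbers are too large. We therefore write the same count, over every finite extension of $\F_q$, as a signed sum of point counts of varieties with $O(n)$ variables and $O(n)$ equations of bounded degree. We need no information about the singularities of these varieties. An eigenvalue can contribute only if it occurs in both presentations, so each presentation supplies one of the two bounds.

\subsection{Comparison to \cite{Woo}}

Over the real numbers, \cite[Theorem 1.4]{Woo} and the main conjecture in Vinogradov's mean value theorem \cite{BDG} answer the first question of Problem~\ref{prob} for $k\geq3$ and $\theta<k/(k+1)^2$. Chen and Shparlinski \cite{CS} sharpened the estimates of \cite{Woo} and also studied Hausdorff dimension. These arguments pass from Weyl sums to the discrepancy, so they cannot reach intervals shorter than $N^{-1/2}$. We count the solutions directly and deduce the bound for Weyl sums afterwards. Our method gives nothing over the real numbers.

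\subsection{Open questions}

Our results have two limitations.

\subsubsection{Individual leading coefficients}
We treat almost every $\alpha$. We do not settle the uniform problem of Heilbronn and Davenport \cite{Hei,Dav}, which asks for small values of $\|f(x)\|$ for every $f$ with $f(0)=0$. Theorem~\ref{theo:pointwise} gives a criterion for an individual $\alpha$, and it would be interesting to verify it for explicit Laurent series.

\subsubsection{Small fields}
For fixed $q$, Corollary~\ref{coro:scale} requires $\epsilon>2\log C/\log q$. We do not know whether the factor $C^n$ can be replaced by $q^{o(n)}$.

\subsection{Related works}

\subsubsection{Fractional parts}
For results on the uniform problem over $\mathbb R$, see Zaharescu \cite{Zah} for $\alpha x^2$, Baker \cite{Bak} for general polynomials, and Maynard \cite{May} for several polynomials.

Over function fields, analogues of Weyl's theorem were proved by Carlitz \cite{Car}, by L\^e, Liu and Wooley \cite{LLW}, and in \cite{CGLLW}. Spencer and Wooley \cite{SW} obtained small fractional parts from the theory of quasi-algebraically closed fields. For linear polynomials at primes, see \cite{Mol}. In work on the large sieve, Bag, Baier, Chakraborty and Lynch \cite{BBCL} also treat membership in a small ball as a system of equations, and they obtain upper bounds from its tangent spaces.

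\subsubsection{Geometric methods}
The estimate for points on a complete intersection in terms of its singular locus is due to Hooley and Katz \cite{Hoo}, and Proposition~\ref{prop:lefschetz} is an equivariant form of it. Sawin \cite{Saw} used varieties of ordered roots with small singular locus to count primes in short intervals. The use of exponential Betti number bounds to obtain asymptotics for large fixed $q$ was developed by Ellenberg, Venkatesh and Westerland \cite{EVW}. In Section~\ref{sec:mass} we encode coprimality by a B\'ezout identity in order to apply Katz's bound \cite{Kat}. This device is taken from the appendix by Sawin and Shusterman to \cite{DLTT}.

\section{Preliminaries}

\noindent{\bf Notation}: Let $\F$ be an algebraic closure of $\F_q$. We extend $\Res$ to $\F((t^{-1}))$. We write $V_j$ for the space of polynomials in $\F[t]$ of degree less than $j$, so $V_j=0$ for $j\leq0$. Note that $\|\beta\|<q^{-m}$ if and only if $\Res(t^l\beta)=0$ for $0\leq l<m$.

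Cohomology means \'etale cohomology over $\F$ with coefficients in $\overline{\mathbb Q}_\ell$, where $\ell\neq p$. We fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. The $q$-power Frobenius endomorphism is denoted by $F$. The empty set has dimension $-1$.

\subsection{Degrees}

The \emph{degree} of a locally closed subset $W\subset\F^a$ is the sum of the degrees of the closures of all its irreducible components. We use the following standard facts.
\begin{enumerate}
\item[(D1)] Intersecting $W$ with the zero set of a polynomial of degree at most $\delta$, where $\delta\geq1$, multiplies the degree by at most $\delta$.
\item[(D2)] The degree does not increase on passing to an open subset, to the product with an affine space, or to the closure of the image under a linear map.
\item[(D3)] We have $\#(W\cap\F_q^a)\leq\deg(W)\,q^{\dim W}$, whether or not $W$ is defined over $\F_q$.
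\end{enumerate}
For (D1) and (D2), see \cite{Heintz}. To prove (D3), reduce to the case where $W$ is irreducible of positive dimension. Choose a coordinate which is not constant on $W$, set it equal to each element of $\F_q$ in turn, and use (D1) and induction on the dimension.

\subsection{Exponential sequences}

\begin{defi}
An \emph{exponential sequence} is a sequence of the form $a_d=\sum_\omega c_\omega\omega^d$ for $d\geq1$, where $\omega$ runs over a finite set of non-zero complex numbers and $c_\omega\in\mathbb C\setminus\{0\}$. Its \emph{radius} is $\max|\omega|$ and its \emph{mass} is $\sum|c_\omega|$. Both are $0$ for the zero sequence.
\end{defi}

The expression is unique, by the Vandermonde determinant. We may therefore bound the radius using one formula for $a_d$ and the mass using another, and conclude that
\begin{equation}\label{eq:massradius}
|a_1|\leq(\text{mass})\cdot(\text{radius}).
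\end{equation}
Mass is subadditive, and the radius of a sum is at most the largest of the radii.

\begin{theo}[{\cite[Theorem 12]{Kat}}]\label{theo:katz}
If $W\subset\mathbb A^a_{\F_q}$ is defined by $b$ equations of degree at most $\delta$, then $\sum_i\dim H^i_c(W)\leq3(\delta+2)^{a+b}$.
\end{theo}

By the trace formula, $\#W(\F_{q^d})$ is then an exponential sequence of mass at most $3(\delta+2)^{a+b}$.

\subsection{Singular complete intersections}

Let $P$ be a smooth, projective, geometrically connected variety over $\F_q$. Let $X\subset P$ be the common zero locus of $M$ sections of ample line bundles. We write $\Crit(X)$ for the closed subset of $X$ on which the differentials of the $M$ local equations are linearly dependent. We put $v=\dim P-M$, so that $X\setminus\Crit(X)$ is smooth of pure dimension $v$.

\begin{prop}\label{prop:lefschetz}
Suppose that $v\geq-1$ and $\dim\Crit(X)\leq e$, where $e\geq0$. Let $\sigma$ be an $\F_q$-automorphism of $P$ of finite order which preserves $X$ and $\Crit(X)$. Then
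\[
\#X(\F)^{\sigma F^d}-q^{-dM}\,\#P(\F)^{\sigma F^d}
\]
is an exponential sequence of radius at most $q^{v/2+e+1}$.
\end{prop}

\begin{proof}
The map $\sigma F^d$ is the Frobenius of a twisted form over $\F_{q^d}$. The trace formula therefore expresses our sequence as
\begin{equation}\label{eq:trace}
\sum_j(-1)^j\Big(\operatorname{tr}\big(\sigma F^d\mid H^j(X)\big)-\operatorname{tr}\big(\sigma F^d\mid H^{j+2M}(P)(M)\big)\Big).
\end{equation}
Since $\sigma$ commutes with $F$, each trace is a linear combination of the $d$-th powers of eigenvalues of $F$, with coefficients independent of $d$. By Deligne \cite{Del}, the eigenvalues in the term of index $j$ have absolute value at most $q^{j/2}$.

We have $\dim X\leq\max\{v,e\}$, so only indices $j\leq2\max\{v,e\}$ occur. This proves the proposition when $v\leq2e+2$.

Suppose that $v>2e+2$, and write $Z=\Crit(X)$ and $U=X\setminus Z$. The smooth variety $P\setminus X$ is a union of $M$ affine open sets. Artin vanishing and Poincar\'e duality give $H^i_c(P\setminus X)=0$ for $i\leq v$. Hence $H^i(P)\to H^i(X)$ is an isomorphism for $i<v$.

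Since $\dim X\leq v$, the scheme $X$ is a local complete intersection of pure dimension $v$. Thus $\overline{\mathbb Q}_\ell[v]$ is perverse on $X$ \cite[Lemma III.6.5]{KW}. It follows that the cohomology with supports $H^i_Z(X)$ vanishes for $i<v-e$. Therefore $H^i(P)\to H^i(U)$ is an isomorphism for $i<v-e-1$. Poincar\'e duality on $U$ and on $P$ now gives
\[
H^j_c(U)\cong H^{j+2M}(P)(M)\qquad(j>v+e+1).
\]
In this range $j>2e+1$, so also $H^j_c(U)\cong H^j(X)$. These isomorphisms commute with $\sigma$ and $F$. Thus all terms of \eqref{eq:trace} with $j>v+e+1$ vanish, and the radius is at most $q^{(v+e+1)/2}$.
\end{proof}

\section{Regular leading coefficients}\label{sec:regular}

In Sections~\ref{sec:regular}--\ref{sec:mass} we fix $n\geq1$, a tuple $\bfm$ with $M\leq n$, and an integer $e\geq1$. We put
\[
L=(k+1)n,\qquad e'=e+\lfloor(n-M)/2\rfloor.
\]
Let $\mathcal A\cong\F^{sL}$ be the space of tuples $\alpha$ with $\alpha_i=\sum_{l=1}^La_{i,l}t^{-l}$ and $a_{i,l}\in\F$. It is dual to $V_L^s$ under the perfect pairing $(\alpha,y)\mapsto\sum_i\Res(\alpha_iy_i)$.

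\begin{defi}\label{defi:regular}
Let $\alpha\in\mathcal A$. Consider the monic $x\in V_n$ such that
\begin{equation}\label{eq:top}
\Res(\alpha_iw_ix^{k_i})=0\qquad\text{for all $i$ and all }w_i\in V_{m_i}.
\end{equation}
Let $\Sigma_\alpha$ be the set of those $x$ for which some non-zero $u\in\prod_iV_{m_i}$ satisfies
\begin{equation}\label{eq:crit}
\sum_ik_i\Res\Big(\frac{\alpha_iu_ix^{k_i}}{t-\theta}\Big)=0\qquad\text{for every root $\theta$ of $x$.}
\end{equation}
Let $\Sigma'_\alpha$ be the set of monic $x\in V_n$ which satisfy \eqref{eq:top} and have at most $n/2$ distinct roots. We call $\alpha$ \emph{$e$-regular for $(n,\bfm)$} if $\dim\Sigma_\alpha<e$ and $\dim\Sigma'_\alpha<e'$.
\end{defi}

The sets $\Sigma_\alpha$ and $\Sigma'_\alpha$ are constructible. In \eqref{eq:top} and \eqref{eq:crit}, each $\alpha_i$ is multiplied by a polynomial of degree less than $L$. Thus for $\alpha\in\T^s$ these conditions depend only on the truncation of $\alpha$ in $\mathcal A(\F_q)$, and we use the same terminology for such $\alpha$.

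The aim of this section is the following estimate.

\begin{prop}\label{prop:irregular}
At most $(k+2)^{3n}q^{sL-e}$ elements of $\mathcal A(\F_q)$ fail to be $e$-regular for $(n,\bfm)$.
\end{prop}

\subsection{Stratifying by root multiplicities}

For a monic polynomial $x$, let $x^\flat$ be the product of its distinct monic linear factors. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of an integer $b\leq n$, and define
\[
R_\lambda=\{(x,x/x^\flat)\mid x\text{ is monic with root multiplicities }\lambda\}\subset V_{n+1}^2.
\]

\begin{lemm}\label{lemm:strata}
The set $R_\lambda$ is locally closed and irreducible of dimension $r$. Moreover $\sum_{\lambda\vdash b}\deg R_\lambda\leq4^b$.
\end{lemm}

\begin{proof}
The map
\[
(\theta_1,\dots,\theta_r)\longmapsto\Big(\prod_a(t-\theta_a)^{\lambda_a},\ \prod_a(t-\theta_a)^{\lambda_a-1}\Big)
\]
is finite, and $R_\lambda$ is obtained from its image by removing the image of the diagonals. This proves the first assertion.

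The degree bound is the classical computation for coincident root loci. A general collection of $r$ affine hyperplanes meets the closure of $R_\lambda$ in $\deg R_\lambda$ points, all lying in $R_\lambda$. Each of these points has $\prod_jr_j!$ preimages, where $r_j$ is the number of parts of $\lambda$ equal to $j$. The hyperplanes pull back to equations of degree at most $\lambda_a$ in $\theta_a$. B\'ezout's theorem on $(\PP^1)^r$ therefore gives
\[
\deg R_\lambda\leq\frac{r!}{\prod_jr_j!}\prod_a\lambda_a.
\]
The first factor counts the compositions of $b$ with parts $\lambda$. There are at most $2^b$ compositions of $b$ in total, and $\prod_a\lambda_a\leq2^b$.
\end{proof}

\subsection{Dimension bounds}

Let $\lambda$ be a partition of some $b<n$ with $r$ parts, and let $(x,g)\in R_\lambda$. The polynomials $x/(t-\theta)$ form a basis of $gV_r$. Hence \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:crit2}
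\sum_ik_i\Res(\alpha_iu_ix^{k_i-1}gh)=0\qquad\text{for all }h\in V_r.
\end{equation}
We define the locally closed sets
\begin{align*}
J_\lambda&=\{(\alpha,x,g)\in\mathcal A\times R_\lambda\mid\text{\eqref{eq:top} holds}\},\\
I_\lambda&=\{(\alpha,x,g,u)\in J_\lambda\times\textstyle\prod_iV_{m_i}\mid u\neq0\text{ and \eqref{eq:crit2} holds}\}.
\end{align*}

\begin{lemm}\label{lemm:dimension}
We have $\dim J_\lambda=sL+r-M$ and $\dim I_\lambda\leq sL$.
\end{lemm}

\begin{proof}
Fix $(x,g)\in R_\lambda$. Multiplication by $x^{k_i}$ is injective, so \eqref{eq:top} imposes $M$ independent linear conditions on $\alpha$. This gives the first assertion.

For the second, we sort the non-zero $u$ according to $D=\gcd(x^\flat,u_1,\dots,u_s)$. There are finitely many possibilities for $D$. Fix one, and let $j=\deg D$. Then $u$ lies in $\prod_iDV_{m_i-j}$. Since $u\neq0$, some $m_i$ exceeds $j$, so this space has dimension at most $M-j$.

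For a given $u$, conditions \eqref{eq:top} and \eqref{eq:crit2} say that $\alpha$ annihilates the image of the linear map
\[
\prod_iV_{m_i}\times V_r\longrightarrow V_L^s,\qquad
(w,h)\longmapsto\big(x^{k_i-1}g\,(x^\flat w_i+k_iu_ih)\big)_i.
\]
Suppose that $(w,h)$ lies in the kernel. Then $h$ determines $w$. Since $p\nmid k_i$, we also have $x^\flat\mid u_ih$ for every $i$. At each root of $x^\flat/D$ some $u_i$ is non-zero, so $h\in(x^\flat/D)V_j$. Thus the kernel has dimension at most $j$, and the rank is at least $M+r-j$.

The fibre of $I_\lambda$ over $(x,g)$ therefore has dimension at most
\[
(M-j)+sL-(M+r-j)=sL-r.
\]
Since $\dim R_\lambda=r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irregular}]
Apart from the conditions $(x,g)\in R_\lambda$ and $u\neq0$, each of $I_\lambda$ and $J_\lambda$ is defined by at most $M+r\leq2n$ equations of degree at most $k+2$. By (D1) and (D2), each has degree at most $(k+2)^{2n}\deg R_\lambda$.

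Let $B$ be the finite set of $\alpha\in\mathcal A(\F_q)$ with $\dim\Sigma_\alpha\geq e$. Impose $e$ general affine-linear equations over $\F$ on $x$. These equations have a solution in $\Sigma_\alpha$ for every $\alpha\in B$. By Lemma~\ref{lemm:dimension}, they cut each $I_\lambda$ down to a set of dimension at most $sL-e$. The projections of these sets to $\mathcal A$ cover $B$. By (D1)--(D3) and Lemma~\ref{lemm:strata},
\[
\#B\leq(k+2)^{2n}q^{sL-e}\sum_{b<n}4^b\leq\tfrac13\,4^n(k+2)^{2n}q^{sL-e}.
\]

Next consider the $\alpha$ with $\dim\Sigma'_\alpha\geq e'$. If $r\leq n/2$, then $r-M\leq\lfloor(n-M)/2\rfloor$, so $\dim J_\lambda\leq sL+e'-e$. The same argument, applied to these $J_\lambda$ with $e'$ general equations, gives the same bound. Adding the two bounds and using $4\leq k+2$ completes the proof.
\end{proof}

\section{The size of the eigenvalues}\label{sec:radius}

We now fix $\alpha\in\T^s$ and $\bff\in\mathcal P(\alpha)$. Write $f_i=\sum_{j\leq k_i}\beta_{i,j}X^j$, so that $\beta_{i,k_i}=\alpha_i$.

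\subsection{The varieties of solutions}

For $x\in V_{n+1}$, let $c(x)$ be the coefficient of $t^n$. The $M$ functions
\[
G_{i,l}(x)=\sum_{j\leq k_i}c(x)^{k_i-j}\Res(t^l\beta_{i,j}x^j)\qquad(1\leq i\leq s,\ 0\leq l<m_i)
\]
are forms over $\F_q$ in the coefficients of $x$, and $G_{i,l}$ has degree $k_i$. When $c(x)=1$, their vanishing is equivalent to \eqref{eq:ineq}. When $c(x)=0$, it is equivalent to \eqref{eq:top}.

Consider the finite surjective map
\[
\nu:(\PP^1)^n\longrightarrow\PP(V_{n+1}),\qquad([a_j:b_j])_j\longmapsto\prod_j(a_jt-b_j).
\]
The forms $G_{i,l}$ define three closed subschemes
\[
X\subset\PP(V_{n+1}),\qquad Y\subset\PP(V_n),\qquad\widetilde X=\nu^{-1}(X)\subset(\PP^1)^n.
\]
Each is cut out of the indicated ambient space by $M$ sections of ample line bundles. We also let $X'\subset X$ be the image of the set of points of $\widetilde X$ having at most $n/2$ distinct coordinates. This is a closed subset.

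\begin{lemm}\label{lemm:crit}
If $\alpha$ is $e$-regular for $(n,\bfm)$, then $\Crit(X)$, $\Crit(Y)$ and $\Crit(\widetilde X)$ have dimension at most $e$, and $\dim X'\leq e'$.
\end{lemm}

\begin{proof}
Represent a point of $Y$ by a monic $x\in V_n$, and let $\theta\in\F$ be a root of $x$. Varying one factor $t-\theta$ moves $x$ within $V_n$ in the direction $-x/(t-\theta)$. The derivative of $G_{i,l}$ in this direction is
\[
-k_i\Res\Big(\frac{t^l\alpha_ix^{k_i}}{t-\theta}\Big).
\]
The same variation can be made at any point of $\nu^{-1}([x])$. Thus a non-trivial relation $\sum u_{i,l}\,dG_{i,l}=0$, either at $[x]\in\PP(V_n)$ or at a point of $(\PP^1)^n$ above $[x]$, implies \eqref{eq:crit} with $u_i=\sum_lu_{i,l}t^l$. In either case $x\in\Sigma_\alpha$.

It follows that $\Crit(Y)$ and $\nu(\Crit(\widetilde X))\cap\PP(V_n)$ have dimension less than $e$. The set $\nu(\Crit(\widetilde X))$ is closed in $\PP(V_{n+1})$, and $\PP(V_n)$ is a hyperplane. Since $\nu$ is finite, we obtain $\dim\Crit(\widetilde X)\leq e$. By the chain rule $\nu^{-1}(\Crit(X))\subset\Crit(\widetilde X)$, so $\dim\Crit(X)\leq e$.

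Finally, every point of $X'\cap\PP(V_n)$ is represented by an element of $\Sigma'_\alpha$. Hence $\dim X'\leq e'$.
\end{proof}

\subsection{Counting over extension fields}

For $d\geq1$, let $\mathcal S_d$ be the set of monic $x\in\F_{q^d}[t]$ of degree $n$ at which all $G_{i,l}$ vanish. We set
\[
N_d=\#\mathcal S_d,\qquad\Psi_d=\sum_{x\in\mathcal S_d}\Lambda(x).
\]
Here $\Lambda$ is the von Mangoldt function of $\F_{q^d}[t]$. It equals $\deg\varpi$ on positive powers of a monic irreducible $\varpi$ and vanishes elsewhere.

\begin{prop}\label{prop:radius}
If $\alpha$ is $e$-regular for $(n,\bfm)$, then $N_d-q^{d(n-M)}$ and $\Psi_d-q^{d(n-M)}$ are exponential sequences of radius at most $q^{(n-M)/2+e+1}$.
\end{prop}

\begin{proof}
Put $Q=q^d$. We have $N_d=\#X(\F_Q)-\#Y(\F_Q)$ and $\#\PP^n(\F_Q)-\#\PP^{n-1}(\F_Q)=Q^n$. The first assertion follows from Lemma~\ref{lemm:crit} and Proposition~\ref{prop:lefschetz}, applied to $X$ and $Y$ with $\sigma=1$.

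Next let $\sigma$ be the cyclic shift $(\theta_1,\dots,\theta_n)\mapsto(\theta_n,\theta_1,\dots,\theta_{n-1})$ of $(\PP^1)^n$. It preserves $\widetilde X$ and $\Crit(\widetilde X)$. The fixed points of $\sigma F^d$ are the $Q^n+1$ points
\[
(\theta,\theta^Q,\dots,\theta^{Q^{n-1}}),\qquad\theta\in\PP^1(\F_{Q^n}).
\]
For $\theta\neq\infty$, the image of this point under $\nu$ is the characteristic polynomial of $\theta\in\F_{Q^n}$ over $\F_Q$. A monic $x$ of degree $n$ arises from exactly $\Lambda(x)$ values of $\theta$. Therefore
\[
\#\widetilde X(\F)^{\sigma F^d}=\Psi_d+\iota,
\]
where $\iota\in\{0,1\}$ records whether $(\infty,\dots,\infty)\in\widetilde X$ and does not depend on $d$. Proposition~\ref{prop:lefschetz} gives the required bound for the radius of $\Psi_d+\iota-Q^{n-M}-Q^{-M}$. The sequences $\iota$ and $Q^{-M}$ have radius at most $1$, so the second assertion follows.
\end{proof}

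\section{The number of eigenvalues}\label{sec:mass}

We keep the notation of Section~\ref{sec:radius}. No regularity is needed here. We first express the M\"obius function through coprimality, by a form of the identity between $\mu$ and a Ramanujan sum.

\begin{lemm}\label{lemm:mobius}
Let $y\in\F_Q[t]$ be monic of degree $j\geq1$. For $\kappa\in\{0,1\}$, let $\phi_\kappa(y)$ be the number of $a\in\F_Q[t]$ of degree less than $j$ which are coprime to $y$ and whose coefficient of $t^{j-1}$ is $\kappa$. Then $\mu(y)=\phi_0(y)-\phi_1(y)$.
\end{lemm}

\begin{proof}
By M\"obius inversion, $\phi_\kappa(y)=\sum_{D\mid y}\mu(D)n_\kappa(D)$. Here $D$ is monic, and $n_\kappa(D)$ counts the multiples of $D$ of degree less than $j$ whose coefficient of $t^{j-1}$ is $\kappa$. For $D\neq y$ we have $n_0(D)=n_1(D)=Q^{j-1-\deg D}$. For $D=y$ we have $n_0(y)=1$ and $n_1(y)=0$.
\end{proof}

\begin{prop}\label{prop:mass}
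The sequence $N_d$ has mass at most $3(k+2)^{2n}$. The sequence $\Psi_d$ has mass at most $3n(n+1)(k+2)^{10n}$.
\end{prop}

\begin{proof}
The first assertion is Theorem~\ref{theo:katz}, applied to $M\leq n$ equations in $n$ variables.

For $1\leq j\leq n$ and $\kappa\in\{0,1\}$, consider tuples $(x,y,z,a,b,b')$ in which $x,y,z$ are monic of degrees $n,j,n-j$ and $a,b,b'\in V_j$. Let $W_{j,\kappa}$ be the affine scheme over $\F_q$ of such tuples satisfying
\[
G_{i,l}(x)=0\ \text{ for all }i,l,\qquad x=yz,\qquad ab+b'y=1,\qquad a_{j-1}=\kappa,
\]
where $a_{j-1}$ is the coefficient of $t^{j-1}$ in $a$. There are at most $5n$ variables and $M+n+2j+1\leq5n$ equations, each of degree at most $k$. By Theorem~\ref{theo:katz}, the sequence $\#W_{j,\kappa}(\F_{q^d})$ has mass at most $3(k+2)^{10n}$.

Given $a$ and $y$, a pair $(b,b')$ exists exactly when $a$ is coprime to $y$, and it is then unique. Using Lemma~\ref{lemm:mobius} and the identity $\Lambda(x)=-\sum_{y\mid x}\mu(y)\deg y$, we obtain for every $d$
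\[
\Psi_d=\sum_{j=1}^nj\,\big(\#W_{j,1}(\F_{q^d})-\#W_{j,0}(\F_{q^d})\big).
\]
The second assertion follows by subadditivity.
\end{proof}

\section{Equidistribution}

\subsection{The estimate for a regular coefficient}

\begin{theo}\label{theo:pointwise}
Let $n\geq1$, $M\leq n$ and $e\geq1$. Suppose that $\alpha\in\T^s$ is $e$-regular for $(n,\bfm)$. Then for every $\bff\in\mathcal P(\alpha)$, both
\[
\big|N(\bff,\bfm,n)-q^{n-M}\big|\qquad\text{and}\qquad\big|\Pi(\bff,\bfm,n)-q^{n-M}/n\big|
\]
are at most $(k+2)^{12n}q^{(n-M)/2+e+1}$.
\end{theo}

\begin{proof}
Write $\rho=q^{(n-M)/2+e+1}$. Subtracting $q^{d(n-M)}$ from a sequence increases its mass by at most $1$. By \eqref{eq:massradius} and Propositions~\ref{prop:radius} and~\ref{prop:mass},
\[
|N_1-q^{n-M}|\leq\big(3(k+2)^{2n}+1\big)\rho,\qquad
|\Psi_1-q^{n-M}|\leq\big(3n(n+1)(k+2)^{10n}+1\big)\rho.
\]
The tuple $\bff(X-t^n)$ again lies in $\mathcal P(\alpha)$, and its number $N_1$ of monic solutions of degree $n$ equals $N(\bff,\bfm,n)$. This proves the first estimate.

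For the second we must remove the proper prime powers from $\Psi_1$. They have at most $n/2$ distinct roots, so they lie in the affine part $c(x)=1$ of $X'$. This affine set is cut out by $M$ equations of degree at most $k$ from the union of the closures of the first projections of the $R_\lambda$, where $\lambda\vdash n$ has at most $n/2$ parts. By Lemma~\ref{lemm:strata} it has degree at most $(4k)^n$, and by Lemma~\ref{lemm:crit} it has dimension at most $e'$. Since $q^{e'}\leq\rho$, (D3) gives
\[
0\leq\Psi_1-n\,\Pi(\bff,\bfm,n)\leq n(4k)^n\rho.
\]
Therefore
\[
\big|\Pi(\bff,\bfm,n)-q^{n-M}/n\big|\leq(3n+5)(k+2)^{10n}\rho\leq(k+2)^{12n}\rho.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{theo:main} and~\ref{theo:dim}]
Fix $0\leq\eta\leq1$, and let $e_n$ be the least integer with
\[
q^{e_n}\geq(k+2)^{4n}q^{\eta n}.
\]
Let $E_n\subset\T^s$ be the set of $\alpha$ which fail to be $e_n$-regular for some $(n,\bfm)$ with $M\leq n$. There are at most $(n+1)^s$ choices of $\bfm$. By Proposition~\ref{prop:irregular}, $E_n$ is a union of at most
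\[
(n+1)^s(k+2)^{-n}q^{sL-\eta n}
\]
balls, where $L=(k+1)n$. Each ball has measure $q^{-sL}$ and diameter less than $q^{-L}$.

Put $\tau=s-\eta/(k+1)$, so that $L\tau=sL-\eta n$. The sum of the $\tau$-th powers of the diameters of these balls is at most $(n+1)^s(k+2)^{-n}$, which is summable over $n$. Hence $E=\limsup E_n$ has $\tau$-dimensional Hausdorff measure zero. When $\eta=0$, the same computation shows that $E$ has Haar measure zero.

Suppose that $\alpha\notin E$. For all large $n$ we have $\alpha\notin E_n$ and $q^2\leq(k+2)^n$. Theorem~\ref{theo:pointwise} then bounds both errors, for all $\bff$ and $\bfm$, by
\[
(k+2)^{12n}q^{(n-M)/2+e_n+1}\leq q^2(k+2)^{16n}q^{(n-M)/2+\eta n}\leq C^nq^{(n-M)/2+\eta n}.
\]
This proves Theorem~\ref{theo:dim}. The case $\eta=0$ is Theorem~\ref{theo:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:scale}]
If $M\leq(1-\epsilon)n$, both relative errors in Theorem~\ref{theo:main} are at most $n(Cq^{-\epsilon/2})^n$, which tends to $0$. For the last assertion, take every $m_i$ equal to $m=\lfloor(1-\epsilon)n/s\rfloor$, and note that $\|\beta\|<q^{-m}$ implies $\|\beta\|\leq q^{-m-1}$.
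\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:weyl}]
For $c\in\F_q$, the condition $\Res f(x)=c$ is equivalent to $\|f(x)-ct^{-1}\|<q^{-1}$. Apply Theorem~\ref{theo:main} with $M=1$ to each polynomial $f-ct^{-1}$, multiply by $\psi(ct^{-1})$, and sum over $c$. The main terms cancel, and the errors contribute at most $q\cdot C^nq^{(n-1)/2}$.
\end{proof}

\end{document}
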